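# Logic and locality on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the distributed complexity, in the LOCAL model, of labelling problems on unrooted trees of unbounded degree that are definable in monadic second-order logic with Presburger constraints. We show first that a solvable, locally checkable problem of this kind has complexity $O(\log n)$ or $\Theta(n^{1/k})$ for a computable integer $k$. This was known for rooted trees. We then drop local checkability. The deterministic complexity is still $O(\log n)$ or $n^{\Omega(1)}$, it is still $O(\sqrt n)$ or $\Theta(n)$, and both alternatives are decidable. On the other hand every rational exponent in $(0,1/2]$ occurs, and with randomization the gap above $\log n$ and its decidability both fail.

## 1. Introduction

In Linial's LOCAL model [12], the nodes of a network compute a labelling by exchanging messages with their neighbours, and the cost is the number of rounds. The best understood problems are the locally checkable labellings of Naor and Stockmeyer [14], which are given by a finite list of allowed neighbourhoods. On trees of bounded degree, such a problem, if solvable, has complexity $O(\log n)$ or $\Theta(n^{1/k})$ for an integer $k$, and the case can be computed. The gap above $\log n$ is due to Chang and Pettie [7], the gap between $\sqrt n$ and $n$ to Balliu, Brandt, Olivetti and Suomela [2], and the other gaps to Chang [6].

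When the degree is unbounded, local checkability alone leaves no polynomial gap [5, 16]. Schmid [16] asked which features of a problem are responsible for the gaps. He recovered them for *locally finite labellings*, and remarked that his proof could accommodate some counting constraints and randomization. Piombi [15] proposed to describe problems in monadic second-order logic (MSO) with Presburger constraints, written P-MSO below. She proved the gaps and their decidability for the locally checkable P-MSO problems on *rooted* trees.

Two questions remain. The first is the case of unrooted trees, which is the setting of the bounded-degree theorem. It cannot be reduced to the rooted case by choosing a root, since this takes linear time. The second is whether local checkability is needed at all. It is usually assumed in order to exclude artificial tasks, such as reporting all identifiers within distance $\sqrt n$. Definability already excludes these, while it admits natural global problems such as maximum matching.

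We answer both questions, for unrooted trees of arbitrary degree:

- solvable, locally checkable P-MSO problems have complexity $O(\log n)$ or $\Theta(n^{1/k})$, with or without randomization (Theorem 4.1);
- for all P-MSO problems, deterministic complexity has a gap between $\log n$ and $n^{\Omega(1)}$ and a gap between $\sqrt n$ and $n$ (Theorem 5.1);
- without local checkability, all the other polynomial gaps fail (Theorem 6.1), and so does the randomized gap above $\log n$ (Theorem 7.1).

The first two results are effective. The gaps themselves need only a tree automaton with finitely many states. Effectiveness comes from the closure of Presburger sets under complement and projection. The main new step, Lemma 5.2, extracts local certificates from a fast algorithm for a problem that is not locally checkable.

Sections 2 and 3 introduce the model, the automata and the logic. Section 4 treats locally checkable problems and Section 5 the general case. The counterexamples occupy Sections 6 and 7.

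## 2. Notation and basic definitions

We write $[n]=\{1,\dots,n\}$. For a finite set $E$, $\mathcal P(E)$ is the set of its subsets and $\mathcal M(E)$ the set of finite multisets over $E$. Multisets are identified with vectors of $\mathbb N^E$, and their union is written $+$. A set of multisets is *Presburger* if it is first-order definable in $(\mathbb N,+)$. The theory of this structure is decidable.

A *tree* is finite, unrooted, and has at least one edge. A *half-edge* $h$ is a node together with an incident edge, and $\bar h$ is the other half of that edge. Labels are carried by half-edges. A label of a node is represented by repeating it on all the half-edges of the node.

A *branch* is a rooted labelled tree, possibly reduced to one node, whose root has one additional labelled half-edge, the *stem*. Joining the stems of two branches $s,t$ gives a tree $s\bowtie t$. Each half-edge $h$ of a tree splits it as $t_h\bowtie t_{\bar h}$, where $t_h$ has stem $h$. The branch $t|_r$ is obtained from $t$ by deleting the nodes at distance more than $r$ from the root. The *$r$-ball* of $h$ is the pair $(t_h|_r,t_{\bar h}|_r)$. The *$r$-view* of a node $v$ is the subtree induced by the nodes at distance at most $r$ from $v$, with $v$ distinguished.

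**Fact 2.1.** *In $s\bowtie t$, the $r$-views of the nodes of $s$ depend only on $s$ and $t|_r$.*

Let $\Sigma$ and $\Gamma$ be finite nonempty alphabets of *inputs* and *outputs*, and put $\Lambda=\Sigma\times\Gamma$. A *problem* is a set $\Pi$ of $\Lambda$-labelled trees, closed under isomorphism. A *solution* of an input tree is an output labelling that puts it in $\Pi$. The problem is *solvable* if every input tree has a solution. It is *locally checkable* if, for some $r\ge1$, a tree belongs to $\Pi$ as soon as each of its $r$-views occurs in some member of $\Pi$.

The nodes know an upper bound $n$ on their number and carry distinct identifiers from $[n]$. An algorithm has *locality* $w\geq1$, for this $n$, if the outputs of each node are a function of its $w$-view, identifiers included. Locality equals the number of LOCAL rounds up to an additive constant. A deterministic algorithm must always produce a solution. In a randomized algorithm the nodes also carry independent infinite random strings, and the failure probability must be at most $1/n$ on every instance.

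The *complexity* of $\Pi$ is the least possible locality, as a function of $n$. Our lower bounds hold for all large $n$, and our upper bounds are unaffected if identifiers are polynomial in $n$. Remarks 4.8 and 5.3 discuss more precise knowledge of the size.

## 3. Regular problems, logic and constraints

### 3.1. Automata

An *automaton* consists of a finite set $Q$, a map $\delta:\Lambda\times\mathcal M(\Lambda\times Q)\to Q$ and a symmetric relation $C\subseteq Q\times Q$. It assigns a *state* to every branch. Suppose that the stem is labelled $\lambda$, and that the other half-edges of the root are labelled $\lambda_1,\dots,\lambda_d$ and lead to branches with states $q_1,\dots,q_d$. Then the state of the branch is
$$\delta\bigl(\lambda,\{(\lambda_1,q_1),\dots,(\lambda_d,q_d)\}\bigr).$$
The automaton *recognizes* $\Pi$ if, for all branches $s,t$, we have $s\bowtie t\in\Pi$ exactly when their pair of states is in $C$. In that case $\Pi$ is *regular*. No computability is required of $\delta$. The automaton is *Presburger* if each set $\{M:\delta(\lambda,M)=q\}$ is given by a Presburger formula.

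### 3.2. P-MSO

The variables of P-MSO range over half-edges and sets of half-edges. The atomic formulas say that $x$ has a given label, that $x\in Z$, that $y=\bar x$, or that $x$ and $y$ belong to the same node. In addition, for each Presburger formula $\varphi$ there is an atom $\varphi_x(Z_1,\dots,Z_m)$. It says that $\varphi$ holds of the numbers of half-edges of the node of $x$ that lie in $Z_1,\dots,Z_m$. Without these last atoms we obtain MSO.

**Example 3.1.** Colouring the nodes in two colours, so that each node differs from at least half of its neighbours, is a locally checkable P-MSO problem. Maximum matching is an MSO problem, since it asks for a matching with no augmenting path. It is not locally checkable.

The next proposition is the unrooted form of a result of Seidl, Schwentick and Muscholl [17]. As there, and in Bedon's treatment of N-free posets [4], the point is that the multisets producing exactly a given set of states form a Presburger set.

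**Proposition 3.2.** *From a P-MSO sentence one can compute a Presburger automaton recognizing the problem that it defines.*

*Proof.* We use induction on formulas. Free variables are encoded by additional bits in the labels, and first-order variables by singletons. For an atom, or for the property of being a singleton, it suffices to remember the label of the stem, a number of marked half-edges counted up to two, and whether a witnessing node or edge has been met. Conjunction is handled by a product and negation by complementing $C$.

To eliminate a bit, give a branch the set of states of all its markings by this bit. Thus $q\in\delta'(\lambda,M)$ if one can replace each element $(\lambda_i,P_i)$ of $M$ by some $((\lambda_i,b_i),q_i)$ with $q_i\in P_i$, so that the resulting multiset $M'$ satisfies $\delta((\lambda,b),M')=q$ for some bit $b$. This is a Presburger condition, in which existential variables count the replacements of each kind. The equality $\delta'(\lambda,M)=P$ is a Boolean combination of such conditions. Finally, $(P,P')$ is accepting if $P\times P'$ meets $C$. ∎

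### 3.3. Constraint problems

A *constraint problem* is given by a finite output alphabet $X$, an involution $x\mapsto\bar x$ of $X$, and an arbitrary set $\mathcal N\subseteq\mathcal M(\Sigma\times X)$. In a solution, the two halves of each edge carry outputs of the form $x,\bar x$, and the multiset of labels around each node lies in $\mathcal N$. This is the usual node-edge formalism.

Let $\Pi$ be recognized by $(Q,\delta,C)$. We define a constraint problem $\Pi^\circ$, in the manner of Conway's factorizations of a regular language [9]. Its outputs are the pairs $(S,S')$ of possibly empty subsets of $Q$ with $S\times S'\subseteq C$. The involution exchanges $S$ and $S'$. The multiset $\{(\sigma_i,(S_i,S_i')):i\in[d]\}$ belongs to $\mathcal N$ if there are $\gamma_1,\dots,\gamma_d\in\Gamma$ such that, with $\lambda_i=(\sigma_i,\gamma_i)$,
$$\delta\bigl(\lambda_i,\{(\lambda_j,q_j):j\ne i\}\bigr)\in S_i\quad\text{for all } i\in[d]\text{ and all }(q_j)\in\prod_{j\neq i}S_j'.\tag{1}$$
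If the automaton is Presburger then $\mathcal N$ is effectively Presburger. Indeed, existential variables count the choices of the $\gamma_j$, there are finitely many kinds of index $i$, and universal variables count the choices of the $q_j$.

The second part of the following lemma is an unrooted counterpart of Piombi's construction of certificates [15].

**Lemma 3.3.** *The problems $\Pi$ and $\Pi^\circ$ have solutions on the same input trees, and a solution of $\Pi^\circ$ yields a solution of $\Pi$ without communication. If $\Pi$ is locally checkable, a solution of $\Pi$ yields a solution of $\Pi^\circ$ in a constant number of rounds.*

*Proof.* Given a solution of $\Pi^\circ$, each node outputs letters $\gamma_i$ satisfying (1). By induction on the size of $t_h$, the state of $t_h$ lies in the first component of the label of $h$. So the two states at any edge form a pair of $C$. Conversely, a solution of $\Pi$ gives a solution of $\Pi^\circ$ made of singletons.

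Let $\Pi$ be locally checkable with radius $r$. By Fact 2.1 it has the following exchange property: if $s\bowtie s'$ and $t\bowtie t'$ are in $\Pi$, with $s|_r=t|_r$ and $s'|_r=t'|_r$, then $s\bowtie t'\in\Pi$.

For a half-edge $h$ of a tree of $\Pi$, let $S(h)$ be the set of states of $s$, over all $s\bowtie s'\in\Pi$ such that $(s|_r,s'|_r)$ is the $r$-ball of $h$. We give $h$ the label $(S(h),S(\bar h))$, which depends only on this ball. The exchange property gives $S(h)\times S(\bar h)\subseteq C$.

It remains to check (1), with the given outputs, at a node with half-edges $h_1,\dots,h_d$. Fix $i$. For $j\neq i$ let $q_j\in S(\bar h_j)$ be witnessed by a branch $s_j$. Replace the branches $t_{\bar h_j}$ by the $s_j$, one at a time. These replacements do not change the $r$-balls of $h_1,\dots,h_d$, so by the exchange property the tree stays in $\Pi$. The final branch with stem $h_i$ therefore has its state in $S(h_i)$, as required. ∎

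## 4. Locally checkable problems

We shall attach to each constraint problem a *height* in $\{0,1,2,\dots,\infty\}$. It determines the complexity as follows.

**Theorem 4.1.** *Let $\Pi$ be regular and locally checkable, and let $k$ be the height of $\Pi^\circ$.*

1. *If $k=0$, then $\Pi$ is not solvable.*
2. *If $1\le k<\infty$, the deterministic and randomized complexities of $\Pi$ are $\Theta(n^{1/k})$.*
3. *If $k=\infty$, they are $O(\log n)$.*

Until the end of the proof we work with an arbitrary constraint problem.

### 4.1. Towers

Let $M=\{(\sigma_1,A_1),\dots,(\sigma_d,A_d)\}$ be a multiset over $\Sigma\times\mathcal P(X)$. We think of $A_i$ as the set of outputs that the $i$-th neighbour of a node can accept on its own half-edge. A *choice* in $M$ is a multiset $\{(\sigma_i,\bar x_i):i\in[d]\}$ with $x_i\in A_i$. Put
$$\begin{aligned}
\operatorname{val}(\sigma;M)&=\{x:\ \{(\sigma,x)\}+M'\in\mathcal N\text{ for some choice }M'\text{ in }M\},\\
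\operatorname{rel}(\sigma,\sigma';M)&=\{(x,x'):\ \{(\sigma,x),(\sigma',x')\}+M'\in\mathcal N\text{ for some choice }M'\text{ in }M\}.
\end{aligned}$$
The relations on $X$ form a finite semigroup under
$$R*R'=\{(x,z):(x,y)\in R\text{ and }(\bar y,z)\in R'\text{ for some }y\}.$$

Let $\mathcal F\subseteq\mathcal P(X)$. We say that $M$ is *over* $\mathcal F$ if all the $A_i$ belong to $\mathcal F$; the empty multiset is allowed. The family $\mathcal F$ is *closed* if it contains $\operatorname{val}(\sigma;M)$ for all $\sigma$ and all $M$ over $\mathcal F$. It is *safe* if $A\cap\bar B\ne\emptyset$ for all $A,B\in\mathcal F$.

Let $\mathcal S(\mathcal F)$ be the semigroup generated by the relations $\operatorname{rel}(\sigma,\sigma';M)$ with $M$ over $\mathcal F$. Write $\mathcal F\prec\mathcal G$ if $\mathcal F\subseteq\mathcal G$ and every idempotent of $\mathcal S(\mathcal F)$ contains a rectangle $A\times B$ with $A,B\in\mathcal G$. These rectangles play the role of the independent classes of [3].

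A *tower* of height $k$ is a sequence $\mathcal F_1\prec\dots\prec\mathcal F_k$ of closed safe families. The *height* of the problem is the supremum of the heights of its towers, or $0$ if there is none. As there are finitely many families, the height is infinite exactly when some closed safe family satisfies $\mathcal F\prec\mathcal F$.

**Example 4.2.** For proper colouring, let an output be a pair of distinct colours, that of the node and that of its neighbour. The family $\{X\}$ is closed and safe. With three colours, the only idempotent of $\mathcal S(\{X\})$ is $X\times X$, so the height is infinite. With two colours, two consecutive nodes of degree two give the idempotent $\{(x,\bar x):x\in X\}$. Its nonempty rectangles have singleton sides, and no safe family contains a singleton. So the height is $1$.

**Lemma 4.3.** *The height is computable from a Presburger formula for $\mathcal N$.*

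*Proof.* The conditions $x\in\operatorname{val}(\sigma;M)$ and $(x,x')\in\operatorname{rel}(\sigma,\sigma';M)$ are Presburger in $M$. So are their Boolean combinations $\operatorname{val}(\sigma;M)=A$ and $\operatorname{rel}(\sigma,\sigma';M)=R$. For each $\mathcal F$ we can therefore list the sets and relations that arise from multisets over $\mathcal F$. This determines the closed safe families and the relation $\prec$ between them. ∎

**Lemma 4.4.** *There is an integer $\ell$ with the following property. If $\mathcal F\prec\mathcal G$ and $\mathcal G$ is closed, then every product of at least $\ell$ generators of $\mathcal S(\mathcal F)$ contains a rectangle with both sides in $\mathcal G$.*

*Proof.* By Ramsey's theorem, every sufficiently long product in a finite semigroup has a nonempty factor whose value is idempotent. This factor contains a rectangle with sides in $\mathcal G$. We restore the other generators one at a time: if $R\supseteq A\times B$, then
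$$\begin{aligned}
\operatorname{rel}(\sigma,\sigma';M)*R&\supseteq\operatorname{val}(\sigma;M+\{(\sigma',A)\})\times B,\\
R*\operatorname{rel}(\sigma,\sigma';M)&\supseteq A\times\operatorname{val}(\sigma';M+\{(\sigma,B)\}).
\end{aligned}$$
The new sides are in $\mathcal G$ because $\mathcal G$ is closed and contains $\mathcal F$. ∎

### 4.2. From towers to algorithms

We use the rake and compress operations of Miller and Reif [13], scheduled as in [6, 7].

**Proposition 4.5.** *A constraint problem with a tower of height $k\geq1$ has deterministic complexity $O(n^{1/k})$. If its height is infinite, it has deterministic complexity $O(\log n)$.*

*Proof.* We first dismantle the tree. Degrees refer to the forest of remaining nodes. A *rake* removes all nodes of degree at most one, except that of two adjacent such nodes only the one with the smaller identifier is removed. A *compress* removes every maximal path of nodes of degree two that has at least $\ell$ nodes. A *phase* consists of $g$ rakes followed by one compress.

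Suppose that $m$ nodes remain when a phase begins, and that $f$ nodes have degree at most one after its rakes. A node that has degree at most one after a rake lost a neighbour in that rake, and this neighbour had degree one just before it. Going backwards, we associate with each of the $f$ nodes a path of $g$ raked nodes. These paths are disjoint, because a raked node has at most one neighbour when it is removed. Hence $f\le m/g$. The forest then has at most $f$ nodes of degree three or more, and at most $2f$ maximal paths of nodes of degree two. So at most $2\ell f\le 2\ell m/g$ nodes survive the compress.

Given a tower $\mathcal F_1\prec\dots\prec\mathcal F_k$, take $g=\lceil2\ell n^{1/k}\rceil$. At most $n^{1/k}<g$ nodes enter phase $k$. In this phase $f=0$, so its rakes remove everything. Given a closed safe $\mathcal F$ with $\mathcal F\prec\mathcal F$, take $g=4\ell$ and $\mathcal F_j=\mathcal F$ for all $j$. Then $O(\log n)$ phases remove everything.

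Next, all the compressed paths are cut simultaneously into *blocks* of between $\ell$ and $2\ell$ nodes. It suffices to choose a maximal set of cuts that leaves at least $\ell$ nodes in each part. This is a maximal independent set computation in a graph of bounded degree, and takes $O(\log^*n)$ rounds [12]. Call *units* the blocks and the raked nodes. Adjacent units are removed at different steps, unless they are blocks of the same path.

In order of removal, each unit makes an *offer* $A\subseteq X$ on each of its half-edges that leads to another unit not removed earlier. We maintain two properties.

- The offers that a unit of phase $j$ receives from earlier units belong to $\mathcal F_j$.
- For any selection of outputs from its own offers, a unit can label its other half-edges so that its constraints hold and each earlier neighbour is assigned an output from that neighbour's offer.

Consider a unit of phase $j$. A raked node with a remaining neighbour offers $\operatorname{val}(\sigma;M)\in\mathcal F_j$, where $M$ lists the offers it has received. A block forms the product of the relations of its nodes, and offers the two sides of a rectangle given by Lemma 4.4. These lie in $\mathcal F_{j+1}$, and the later units that receive them belong to later phases. A raked node with no remaining neighbour makes no offer. It sets aside one received offer $B$, on a half-edge with input $\sigma$, and lists the others in $M$. By safety $\operatorname{val}(\sigma;M)$ meets $\bar B$, so this node too has the second property.

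Finally, adjacent blocks of a path select matching outputs from their offers, which safety permits. The units then fix their outputs in reverse order of removal. Each rake or compress costs $O(1)$ rounds in each pass, which gives the stated bounds. ∎

### 4.3. From finite height to obstructions

The lower bounds of [6, 7] pump paths according to the behaviour of a given algorithm. In Section 5 we shall need a single forest that is fixed in advance.

A *pinned forest* is an input forest in which some half-edges, lying on distinct edges, are marked as *pins* and given *colours*. A solution is *uniform* if pins of the same colour receive the same output. A *$w$-obstruction* is a pinned forest such that:

- **(O1)** distinct pinned edges are at distance more than $4w+2$;
- **(O2)** pins of the same colour have isomorphic $w$-balls;
- **(O3)** there is no uniform solution.

**Proposition 4.6.** *If the height is $0$, some input tree has no solution. If the height is $k$ with $1\le k<\infty$, then for every $w\geq1$ there is a $w$-obstruction with $O(w^k)$ nodes, $O(w^{k-1})$ pins and $O(1)$ colours.*

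*Proof.* We define finite expressions, independent of $w$, by the following rules, where $j\geq1$ and the $\sigma$'s are input letters.

- If $s_1,\dots,s_d$ are schemes of level $j$, with $d\ge0$, then $(\sigma;(\sigma_i,s_i)_{i\in[d]})$ is a *scheme* of level $j$, and $(\sigma,\sigma';(\sigma_i,s_i)_{i\in[d]})$ is a *link* of level $j$.
- A nonempty sequence of links of level $j$ is a *word* of level $j$.
- If $y$ is a word of level $j$, then $y^L$ and $y^R$ are schemes of level $j+1$.

By induction, an expression of level $j$ is also of level $j+1$.

Choose $\omega\geq1$ such that $R^\omega$ is idempotent for every relation $R$ on $X$, and put $\mu=\omega(4w+3)$. We realize schemes as pinned branches. The scheme $(\sigma;(\sigma_i,s_i)_i)$ is a node with stem labelled $\sigma$, whose other half-edges are labelled $\sigma_i$ and joined to realizations of the $s_i$. A link is realized in the same way, with a free left half-edge labelled $\sigma$ and a free right half-edge labelled $\sigma'$. A word is realized by joining its links in a row.

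The *chain* of a word $y$ consists of $2\mu$ copies of $y$ in a row. In it, the right half-edge of the $\mu$-th copy is made a pin of colour $y$. To realize $y^L$, take the left end of the chain as the stem and attach a leaf, with a fixed input letter, to the right end. The scheme $y^R$ is symmetric.

By induction, a fixed scheme of level $j\ge2$ has $O(w^{j-1})$ nodes and $O(w^{j-2})$ pins. Its colours form a finite set independent of $w$. The $w$-ball of a pin lies inside its chain, which gives (O2). Two chains are disjoint or nested. So, of two pinned edges, one lies outside the chain of the other, at distance at least $\mu$ from it. This gives (O1).

Let $k<\infty$ be the height and $Y$ the set of words of level $k$, with $Y=\emptyset$ if $k=0$. Fix a map $\pi:Y\to X$. Consider the labellings of a realization that satisfy the constraints of all its nodes and complete edges, and give each pin of colour $y$ the output $\pi(y)$. For a scheme $s$ of level $k+1$, let $\operatorname{val}_\pi(s)$ be the set of outputs of the stem in such labellings. For $y\in Y$, let $\operatorname{rel}_\pi(y)$ be the set of pairs of outputs at the two ends of one copy of $y$. Since $R^\mu=R^\omega$ for every $R$, induction shows that these sets do not depend on $w$. Each depends on finitely many values of $\pi$.

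For $j\le k+1$, let $\mathcal F_j$ be the family of the sets $\operatorname{val}_\pi(s)$ with $s$ of level $j$. These families are closed and increasing. We claim that $\mathcal F_j\prec\mathcal F_{j+1}$ for $j\le k$. An idempotent $e$ of $\mathcal S(\mathcal F_j)$ equals $\operatorname{rel}_\pi(y)$ for some word $y$ of level $j$. If $x\in\operatorname{val}_\pi(y^L)$ and $z\in\operatorname{val}_\pi(y^R)$, then $(x,\pi(y))$ and $(\overline{\pi(y)},z)$ lie in $e^\mu=e$. Therefore
$$\operatorname{val}_\pi(y^L)\times\operatorname{val}_\pi(y^R)\subseteq e*e=e,$$
which proves the claim.

There is no tower of height $k+1$, so $\mathcal F_{k+1}$ is not safe. Thus there are schemes $s,t$ of level $k+1$ such that, for every $w$, the tree $s\bowtie t$ has no solution agreeing with $\pi$. The maps $\pi$ excluded by a given pair $(s,t)$ form an open subset of the compact space $X^Y$. Hence finitely many pairs exclude all maps. The disjoint union of the corresponding trees satisfies (O3) and has the required size. For $k=0$ there are no pins, and we obtain a tree without a solution. ∎

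### 4.4. From obstructions to lower bounds

As in [7], we condition on the most likely output of each pin.

**Lemma 4.7.** *Suppose that a constraint problem has a $w$-obstruction with $m$ nodes, and a randomized algorithm of locality $w$ for the bound $n$. Then $n\le(|X|+1)m$.*

*Proof.* Assume $n>(|X|+1)m$. Once a $w$-ball of a pin is given identifiers, the distribution of the output of the pin is determined. Select an output of probability at least $1/|X|$.

For a colour $a$ with $p_a$ pins, take $|X|p_a$ copies of its ball. Give disjoint identifiers to all these copies, for all colours. The balls are disjoint in the obstruction, so at most $|X|m$ identifiers are used. For each $a$, some $p_a$ copies have the same selected output $\pi(a)$. Place them on the pins of colour $a$, give fresh identifiers to the other nodes, and run the algorithm on each tree of the obstruction.

Let $E_h$ be the event that a pin $h$, of colour $a$, receives $\pi(a)$. It depends only on the random strings in the ball of $h$. These events are independent, so their intersection $E$ has positive probability.

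Let $F_v$ be the event that the constraint of a node $v$, or of an incident edge, fails. It has probability at most $1/n$ and depends only on the strings within distance $w+1$ of $v$. By (O1), this region meets the ball of at most one pin. Hence $\Pr(F_v\mid E)\le|X|/n$. As $m|X|<n$, some outcome in $E$ avoids all the $F_v$. It is a uniform solution, contrary to (O3). ∎

*Proof of Theorem 4.1.* The upper bounds follow from Proposition 4.5 and Lemma 3.3, and the case $k=0$ from Proposition 4.6 and Lemma 3.3. Let $1\le k<\infty$. A randomized algorithm of locality $T$ for $\Pi$ gives one of locality $w=T+O(1)$ for $\Pi^\circ$. Proposition 4.6 and Lemma 4.7 then give $n=O(w^k)$. ∎

**Remark 4.8.** Theorem 4.1 also holds when the nodes know their exact number. Discard the trees of the obstruction that have no pin, since they have solutions. Each $(w+1)$-view then misses a node of its tree. So it also occurs in a tree with exactly $n$ nodes, and the bound $\Pr(F_v)\le1/n$ persists.

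## 5. Problems that are not locally checkable

**Theorem 5.1.** *Let $\Pi$ be any regular problem, let $T(n)$ be its deterministic complexity, and let $k$ be the height of $\Pi^\circ$.*

1. *If $k=0$, then $\Pi$ is not solvable.*
2. *If $k=1$, then $T(n)=\Theta(n)$.*
3. *If $2\le k<\infty$, then $T(n)=O(n^{1/k})$ and $T(n)=\Omega(n^\varepsilon)$ for some $\varepsilon>0$.*
4. *If $k=\infty$, then $T(n)=O(\log n)$.*

Only the lower bounds need a new argument. Lemma 3.3 no longer converts an algorithm for $\Pi$ into one for $\Pi^\circ$. Instead we collect, for each colour, extensions of its ball on which the algorithm reaches various states. As long as the sets of states collected do not give a uniform solution, we can assemble an extension that reaches a new state. This happens a bounded number of times, and each time costs a polynomial factor in the supply of identifiers.

**Lemma 5.2.** *Suppose that $\Pi^\circ$ has a $w$-obstruction with $m$ nodes, $p\ge1$ pins and $c$ colours, and put $\rho=2c|Q|$. If $\Pi$ has a deterministic algorithm of locality $w$ for the bound $n$, then*
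$$n<2m(2\rho p)^\rho.$$

*Proof.* In this proof, branches are input branches with distinct identifiers from $[n]$. A tree with distinct identifiers from $[n]$ has at most $n$ nodes, so the algorithm is correct on it.

*Kits and stores.* A *kit* for a colour consists of a copy $(b,b')$ of its $w$-ball and two finite sets $\mathcal T,\mathcal T'$ of branches, such that:

- $t|_w=b$ for all $t\in\mathcal T$, and $t'|_w=b'$ for all $t'\in\mathcal T'$;
- no identifier occurs both in $\{b\}\cup\mathcal T$ and in $\{b'\}\cup\mathcal T'$.

Running the algorithm on $t\bowtie b'$ gives outputs, and hence a state, to each $t\in\mathcal T$. Let $S$ be the set of these states, and define $S'$ symmetrically. We call $(S,S')$ the *profile* of the kit. By Fact 2.1, $t$ and $t'$ receive the same states when the algorithm is run on $t\bowtie t'$. So $S\times S'\subseteq C$, and the profile is an output letter of $\Pi^\circ$.

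Let $\pi$ assign an output letter of $\Pi^\circ$ to each colour. A *$\pi$-store* consists of $m$ spare identifiers and of one kit for each pin, of profile $\pi(a)$ if the pin has colour $a$. These kits and the spare set must use pairwise disjoint sets of identifiers.

*Claim.* From the identifiers of any $\pi$-store one can build a kit, for some colour $a$, whose profile is $\pi(a)$ with one new state added to one of its two components.

To prove the claim, give the balls of the obstruction the identifiers of their kits, and give spare identifiers to the other nodes. Cut each pinned edge into its two halves. This divides the forest into *pieces*. A *boundary* half-edge of a piece is one that comes from a cut edge.

Fix a piece $P$. For a boundary half-edge $h$, write the corresponding kit as $(b_h,b_h',\mathcal T_h,\mathcal T_h')$ and its profile as $(S_h,S_h')$, exchanging the sides if necessary so that $b_h$ is on the side of $P$. By (O1), $b_h$ lies in $P$ and contains no other boundary half-edge.

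Attach $b_h'$ at each boundary half-edge $h$, and run the algorithm on the resulting tree. Now replace any number of the $b_h'$ by members of the corresponding sets $\mathcal T_h'$. All identifiers remain distinct. By Fact 2.1, the outputs on $P$ do not change, and each substituted branch receives the same state as in its kit.

For a half-edge $g$ of $P$, consider the branch with stem $g$. Make such a replacement at every boundary half-edge $h\neq g$ of this branch, in all possible ways, and let $U(g)$ be the set of states that the branch takes. This set is empty if one of the sets $\mathcal T'_h$ involved is empty. Label each boundary half-edge $h$ by $(S_h,S_h')$, and every other half-edge $g$ of $P$ by $(U(g),U(\bar g))$.

In the latter case $U(g)\times U(\bar g)\subseteq C$. Indeed, the two sets involve disjoint collections of boundary half-edges, so each of their pairs is realized in a single tree, on which the algorithm is correct.

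Now examine (1) at a node of $P$, taking for the $\gamma_i$ the outputs of the algorithm. Replacements behind different half-edges of the node are independent. Hence the values of $\delta$ that (1) considers for a half-edge $g$ form exactly the set $U(g)$. So all the constraints of $\Pi^\circ$ hold in $P$, provided that $U(h)\subseteq S_h$ for every boundary half-edge $h$.

If this held in every piece, the labellings of the pieces would fit together into a uniform solution, contrary to (O3). So some boundary half-edge $h$ has a state $q\in U(h)\setminus S_h$. Let $t$ be a branch with stem $h$ that witnesses $q$. Then $t|_w=b_h$. Moreover $t$ uses only identifiers of $b_h$, spare identifiers, and identifiers of other kits of the store. Adding $t$ to $\mathcal T_h$ gives the kit required by the claim.

*Iteration.* Suppose that we have $2\rho p\,r$ pairwise disjoint $\pi$-stores, for some integer $r\geq1$. Apply the claim to half of them. An enlargement is described by a colour, a side and a state, so there are at most $\rho$ kinds. At least $pr$ of the enlarged kits are therefore of the same kind. Let $a$ be their colour, and let $\pi'$ be $\pi$ with this enlargement. Take $r$ stores from the unused half, and replace all their kits of colour $a$ by distinct enlarged kits of this kind. We obtain $r$ pairwise disjoint $\pi'$-stores.

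Let $\pi_0$ give every colour the profile $(\emptyset,\emptyset)$. A $\pi_0$-store, with all the sets $\mathcal T,\mathcal T'$ empty, needs at most $2m$ identifiers. If $n\ge2m(2\rho p)^\rho$, we can start with $(2\rho p)^\rho$ disjoint $\pi_0$-stores and perform the step above $\rho$ times. We reach a store in which every colour has the profile $(Q,Q)$. The claim enlarges one of these profiles, which is impossible. ∎

*Proof of Theorem 5.1.* The upper bounds and the case $k=0$ are obtained as in Theorem 4.1, where they did not use local checkability. Let $1\le k<\infty$ and $w=T(n)$. Every input tree has a solution, so the obstruction of Proposition 4.6 has at least one pin. Lemma 5.2 gives
$$n=O\bigl(w^{k+(k-1)\rho}\bigr),$$
where $\rho$ does not depend on $w$. For $k=1$ this reads $n=O(w)$. ∎

**Remark 5.3.** The theorem survives the promise that the tree has at least $n^\eta$ nodes, for any fixed $\eta<1$. That is, the nodes may know a polynomial estimate of their number.

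To see this, put $L=\max(w,\lceil n^\eta\rceil)$. In Proposition 4.6, use $\omega(4L+3)$ in place of $\mu$ for the chains that contain no other chain, and discard the trees without pins. The obstruction now has $O(w^{k-1}L)$ nodes and still $O(w^{k-1})$ pins. A piece contains the main path of one half of some chain, and hence, descending through nested chains, of one half of a lengthened chain. So every piece has at least $L$ nodes.

Lemma 5.2 invokes correctness only on trees that contain a whole piece, since every branch added to a kit contains one. It gives $n=O(Lw^{(k-1)(\rho+1)})$, and the lower bounds follow.

Exact knowledge of the size is different. Reporting the parity of the number of nodes is a regular problem of complexity $\Theta(n)$, and that knowledge makes it trivial.

## 6. Other exponents

The third case of Theorem 5.1 cannot be sharpened to a list of exponents $1/k$.

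**Theorem 6.1.** *Let $\alpha>0$ be rational. There is a regular problem of deterministic complexity $\Theta(n^\alpha)$ if and only if $\alpha\le1/2$ or $\alpha=1$. The problem can be chosen MSO-definable, with the same complexity on trees of maximum degree three.*

Necessity follows from Theorem 5.1, and two-colouring gives $\alpha=1$. For the other values we use a covering game on words. Its nested blocks resemble those that produce fractional growth rates in min-plus and max-plus automata [18, 8].

**Lemma 6.2.** *Let $0\le a\le b$ be integers with $b\ge1$. There are a finite alphabet and an MSO-definable property of nonempty sets of positions in a word, called being a cover, such that:*

1. *every word of length $m\ge1$ has a cover of size at most $m^{a/b}$;*
2. *for every integer $z\geq1$, some word of length $z^b$ has only covers of size at least $z^a$.*

*Proof.* We use induction on $b$. If $a=0$, every nonempty set is a cover. If $a=b$, the only cover is the set of all positions.

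Otherwise put $\theta=a/b$. We take the alphabet of a smaller pair, specified below, and add one bit to each letter. The first position and the positions with bit $1$ start the *blocks* of the word. Covers of a block are understood for the smaller pair, so definability follows by relativization. Let $x$ be the number of blocks and $y=m/x$.

If $2a\le b$, use the pair $(a,b-a)$, of ratio $\eta=\theta/(1-\theta)$. A cover is a set that meets every block, or that is a cover of one block. If $x\le m^\theta$, the first option proves (1). Otherwise the shortest block has a cover of size at most $y^\eta\le m^\theta$. For (2), take $z^a$ blocks, each a word of length $z^{b-a}$ given by induction.

If $2a>b$, use the pair $(2a-b,a)$, of ratio $\eta=2-1/\theta$. A cover is a whole block, or a union of covers of all the blocks. If $y\le m^\theta$, the shortest block proves (1). Otherwise, by concavity, the second option costs at most
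$$xy^\eta=my^{\eta-1}\le m^{1+\theta(\eta-1)}=m^\theta.$$
For (2), take $z^{b-a}$ blocks, each a word of length $z^a$ given by induction. The two options cost $z^a$ and at least $z^{b-a}z^{2a-b}=z^a$. ∎

A *spine* is a directed path from a *head* to a *tail*, which may coincide. The tail carries an input bit, the *secret*, and the head outputs a bit, its *guess*. A *comb* of level $0$ is a single node, which is its head. A comb of level $i+1$ is a spine, each node of which is adjacent to the head of its own comb of level $i$. The head of this spine is the head of the comb. A comb is *lost* if the guesses of all its spines are wrong.

*Proof of Theorem 6.1.* Write $\beta=1/\alpha=j+a/b$ with $j\ge2$ and $0\le a<b$. An *instance* consists of a main spine, each node of which is joined by a path, its *wire*, to the head of its own comb of level $j$. Input letters record the directions of the edges and the roles and levels of the nodes. Instances have maximum degree three and form an MSO-definable class.

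Each node of the main spine also outputs either a letter from Lemma 6.2 or a blank. Let $u$ be the word written from the head up to the first blank. An output on an instance must have the format just described. It is then *incorrect* exactly when both of the following hold:

- the guess of the main spine is wrong;
- $u$ is empty, or has a cover all of whose positions are wired to lost combs.

On other input trees every output is correct. This problem is MSO-definable.

*Upper bound.* Take the least $z$ such that $w=z^b$ satisfies $w^\beta\ge n$. Then $w=O(n^\alpha)$. Every spine with at most $w$ nodes guesses correctly, by reading its secret. The first $w$ nodes of the main spine write the successive letters of the word from Lemma 6.2(2), and the others write blanks.

Suppose that the output is incorrect. Then the main spine has more than $w$ nodes, and at least $z^a=w^{a/b}$ combs of level $j$ are lost. All the spines of a lost comb have more than $w$ nodes, so each of these combs has at least $w^j$ nodes. The tree has more than $w^\beta\ge n$ nodes, which is impossible.

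*Lower bound.* Consider an algorithm of locality $w$. Take a main spine of $w+2$ nodes and wires of $w+1$ edges, and fix their identifiers. The main spine sees no comb, and its head does not see its secret. Choose this secret so that the guess is wrong. The word $u$ is now determined. Let $Z$ be a cover of $u$ of size at most $(w+2)^{a/b}$, or let $Z=\emptyset$ if $u$ is empty.

At each position of $Z$, attach a comb all of whose spines have $w+2$ nodes. At the other positions attach combs with $j+1$ nodes. The tree has
$$O(w^2+w^{a/b}w^j)=O(w^\beta)$$
nodes. If this number is at most $n$, we can give them all distinct identifiers.

A head in one of the large combs can see only secrets of spines of strictly higher level in that comb. Indeed, a path to any other secret runs along the whole spine of that secret or along a whole wire. Choosing the secrets by decreasing level, we can therefore make all the large combs lost, and the output is incorrect. So a correct algorithm satisfies $n=O(w^\beta)$. ∎

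**Remark 6.3.** The problems just constructed have randomized complexity $O(\log n)$. Take $w=\lceil2\log_2n\rceil$ and write a nonempty word $u$. Each head copies its secret if it sees it, and guesses at random otherwise. Failure requires a lost comb of level $2$, and hence more than $w$ wrong guesses in its combs of level $1$. This has probability at most $n2^{-w}\le1/n$. By Theorem 4.1, no such speedup exists for locally checkable regular problems.

## 7. Randomized algorithms

**Theorem 7.1.** *There is an MSO problem whose randomized complexity is $\omega(\log n)$ and $O(\log^2n)$. Moreover, it is undecidable whether a given solvable MSO problem has randomized complexity $O(\log n)$. Both statements also hold on trees of maximum degree three.*

We present a probabilistic automaton $\mathcal B$ over an alphabet $A$ as a deterministic finite automaton over $A\times G$, where $G$ is a finite abelian group. The second components, called *coins*, are drawn uniformly and independently. Every probabilistic automaton with rational transition probabilities and one initial state has this form.

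The *value* of $\mathcal B$ is the supremum of the acceptance probabilities of words. Gimbert and Oualhadj [11] proved that it is undecidable whether the value is $1$. We may restrict attention to automata that reject the empty word, since the others have value $1$. Let $e_{\mathcal B}(m)$ be the least rejection probability of a word of length at most $m$.

**Lemma 7.2.** *From $\mathcal B$ one can compute a solvable MSO problem whose randomized complexity is $O(\log n/e_{\mathcal B}(n))$ whenever $e_{\mathcal B}(n)>0$, and is $\omega(\log n)$ if $\mathcal B$ has value $1$.*

*Proof.* An instance has a main spine, each node of which is adjacent to the first node of its own *experiment*. An experiment is a directed path whose inputs spell a word of $A^+$. Each of its nodes is adjacent to the head of its own auxiliary spine, whose secret and guess belong to $G$. The coin of that node is the secret minus the guess.

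As before, outputs on instances must have the prescribed format, and all outputs on other trees are correct. An output of this format is incorrect exactly when the main guess is wrong and $\mathcal B$ accepts every experiment with its coins. The problem is solvable and MSO-definable, and instances have maximum degree three.

For the upper bound, let $w=\lceil\ln n/e_{\mathcal B}(n)\rceil$. The main spine guesses correctly if it has at most $w$ nodes. The auxiliary spines guess uniformly at random, so the coins are uniform and independent. The failure probability is at most $(1-e_{\mathcal B}(n))^w\le1/n$.

Suppose that the value is $1$. Fix $K\geq1$ and a word $u$ accepted with probability at least $2^{-1/(2K)}$. Consider an algorithm of locality $w=\lceil K\log_2n\rceil$. Give every spine $w+2$ nodes and let every experiment spell $u$. For large $n$ this instance has at most $n$ nodes.

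Draw all the secrets uniformly and independently. The main head sees no secret, so its guess is wrong with probability $1/2$. No head sees an auxiliary secret. Hence, given the random strings and the main secret, the coins are uniform and independent. The algorithm fails with probability at least
$$\tfrac12\,2^{-(w+2)/(2K)}=\Omega(n^{-1/2}).$$
Some fixed choice of secrets attains this bound, which exceeds $1/n$ for large $n$. As $K$ is arbitrary, the complexity is $\omega(\log n)$. ∎

*Proof of Theorem 7.1.* If the value of $\mathcal B$ is less than $1$, then $e_{\mathcal B}$ is bounded below by a positive constant. So the problem of Lemma 7.2 has complexity $O(\log n)$ exactly when the value is less than $1$. This proves undecidability.

For the first statement we slow down the convergence to $1$ by waiting for a rare event, a device that goes back to Freivalds [10]. Given $\mathcal B$, let $\mathcal B^\#$ have a new letter $\#$ and coins in $G\times\mathbb Z/2\mathbb Z$. It reads blocks of $A^*$, each terminated by $\#$. A block is *selected* if the second coordinates of all its coins are zero. The automaton accepts if some block is selected and $\mathcal B$ accepts the first selected block, using the first coordinates of the coins.

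If $\mathcal B$ has value $1$ then so has $\mathcal B^\#$: repeat a good block many times. In a word of length at most $m$, where $m\geq1$, the probability that some block longer than $\log_2(2m)$ is selected is at most $1/2$. Selection is independent of the first coordinates, so
$$e_{\mathcal B^\#}(m)\ge\tfrac12\,e_{\mathcal B}(\log_2(2m)).$$

Start with the one-letter automaton that has coins in $\mathbb Z/2\mathbb Z$ and accepts when some coin is nonzero. It has value $1$ and satisfies $e(m)\ge2^{-m}$. One application of $\#$ gives $e(m)\ge1/(4m)$, and a second gives $e(m)\ge1/(8\log_2(2m))$. Lemma 7.2 applied to this last automaton completes the proof. ∎

## 8. Conclusion

Proposition 3.2, the construction of $\Pi^\circ$ and Lemma 4.3 are effective. Together with Theorems 4.1 and 5.1, they give the following decision procedure.

**Theorem 8.1.** *Given a P-MSO sentence, one can decide whether the problem it defines is solvable, whether its deterministic complexity is $O(\log n)$, and whether it is $\Theta(n)$. If the problem is solvable, locally checkable and not of complexity $O(\log n)$, one can compute the integer $k$ for which its deterministic and randomized complexities are $\Theta(n^{1/k})$.*

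These results separate the roles of the two hypotheses in the earlier classifications. A finite set of states is enough for the deterministic gaps above $\log n$ and below $n$. Local checkability is what confines the exponents to the numbers $1/k$ and prevents randomization from changing them.

We do not know whether every P-MSO problem in the third case of Theorem 5.1 has complexity $n^{\alpha+o(1)}$ for a rational $\alpha$, or whether such an exponent can be computed. We have also not classified the complexities below $\log n$.

Other failures of the polynomial gaps on trees are known. Those of Bousquet, Feuilloley and Pierron [5] and of Schmid [16] keep local checkability and exploit unbounded degrees. By Theorem 4.1, their problems with exponents other than $1/k$ cannot be regular. The problems of Section 6 are of the opposite kind, since they are regular and need only degree three. The dependence of the classification on what the nodes know about their number, met in Remark 5.3, is studied for locally checkable labellings by Balliu et al. [1].
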